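\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\bs}{\boldsymbol s}
\newcommand{\bi}{\mathbf i}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Completeness of the SoV Representation for $\mathrm{SL}(2,\R)$\\
Spin Chains by Counting Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Derkachov, Kozlowski and Manashov that
the three separation of variables transforms of the inhomogeneous
$\mathrm{SL}(2,\R)$ spin chain are unitary. The moments of the commuting
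operators in a single vector are identified with those of the Sklyanin measure.
Completeness then follows by comparing two finite dimensions. No singular
integrals and no scalar products of eigenfunctions are needed.
\end{abstract}

\section{Introduction}

Sklyanin's separation of variables (SoV) \cite{Skl85} reduces the spectral
problem of a quantum integrable chain to problems in one variable. The change of
representation is an integral transform. Its kernel is a joint eigenfunction of
the commuting operators generated by one entry of the monodromy matrix. Three
entries are used for $\mathrm{SL}(2,\R)$ chains: $A$ and $B$ for the closed
chain, and $\BB$ for the open one. In the homogeneous case their eigenfunctions
were constructed in \cite{BDM}, \cite{DKoM1} and \cite{DKoM2}, respectively.

One then has to show that the transform is unitary. In finite dimensions an
isometry is seen to be onto by a dimension count. In infinite dimensions
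completeness is a separate problem, which Kozlowski solved for the Toda chain
within the inverse scattering framework \cite{Koz}. For $\mathrm{SL}(2,\R)$ chains
with arbitrary spins and impurities, unitarity is the main theorem of Derkachov,
Kozlowski and Manashov \cite{DKM}. To prove isometry, they regularise the
eigenfunctions, evaluate their scalar products as Feynman diagrams, and find the
distributional limit of the result. To prove completeness, they run an induction
on the length of the chain which passes between the three families. It requires
further diagrams, Gustafson's integrals \cite{Gus} and a second singular limit.
The scheme was later carried over to $\mathrm{SL}(2,\C)$ chains \cite{Man}; see
also \cite{ADV,BDK} for related developments. We are not aware of a simpler
published proof of their theorem.

The purpose of this paper is to show that the dimension count works here too.
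Let $H_1,\dots,H_N$ generate one of the three families, and let $K$ be the
reproducing kernel of the Hilbert space at the point $(\ii,\dots,\ii)$. We prove
that the joint moments of the $H_k$ in the vector $K$ are those of the Sklyanin
measure, with a suitable weight. The map $f\mapsto f(H)K$ is therefore isometric
on polynomials, and in particular injective. It sends the polynomials of degree
at most $d$ into the space of states with at most $d$ excitations above $K$. Both
spaces have dimension $\binom{N+d}{d}$, so the map is onto. One argument gives
orthogonality and completeness for all three families, without reference to one
another's eigenfunctions.

Several ingredients have earlier sources. The link between these chains and
Gustafson's integrals is due to Derkachov and Manashov \cite{DM}. As in
\cite{DKM}, we quote two of these integrals, but we need them only as the total
masses of the measures. Generating a basis by applying commuting operators to one
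vector is the idea of Maillet and Niccoli for finite-dimensional chains
\cite{MN}. Lemma~\ref{lem:R} is due to Derkachov \cite{Der}. The computation in
Lemma~\ref{lem:shift} is a variant of the triangularity argument of Pasquier and
Gaudin \cite{PG}, as used in \cite{DKoM1}. Determining a quantity from its
symmetry in the impurities and a recursion at the first site goes back to Korepin
\cite{Kor}. No result of \cite{DKM} is assumed; in particular, we prove the
eigenvalue equations for the inhomogeneous chain.

Section~\ref{sec:prel} explains the method for one site and collects the facts
about the measures. Section~\ref{sec:chain} defines the operators and their
eigenfunctions and states the theorem, which is proved in
Section~\ref{sec:compl}. The appendix checks that our kernels are those of
\cite{DKM}.

\section{Preliminaries}\label{sec:prel}

Let $\C_+$ be the upper half-plane, and let $(c)_m=c(c+1)\cdots(c+m-1)$. For
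$z\in\C_+$ and $\Im w\ge0$ put
\[
D_\alpha(z,w)=\Big(\frac{\ii}{z-\bar w}\Big)^{\alpha},
\]
with the principal branch of the power.

The method is already visible for one site with real spin $s>1/2$. The Hilbert
space has reproducing kernel $D_{2s}$, and the operator
$H=-\ii(z\partial_z+s)$ has eigenfunctions $D_{s-\ii x}(z,0)$. Let
$K=D_{2s}(z,\ii)$. Differentiation gives $(s+\ii H)_mK=(2s)_mD_{2s+m}(z,\ii)$, and
hence
\[
\big(K,(s+\ii H)_mK\big)=2^{-2s-m}(2s)_m
=\frac1{2\pi\Gamma(2s)}\int_\R (s+\ii x)_m\,|\Gamma(s+\ii x)|^2\,\dd x .
\]
So $f\mapsto f(H)K$ is isometric on polynomials for the weight on the right. Its
range is the span of the functions $D_{2s+m}(z,\ii)$, which is dense. This is the
familiar appearance of the Meixner--Pollaczek weight in the discrete series
\cite{KV}.

For $N$ sites we need the following weights. Let $a,b\in\C^N$ have components
with positive real parts, and write
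$\Gamma(c\pm d)=\Gamma(c+d)\Gamma(c-d)$. For $x\in\R^n$ set
\begin{align*}
\mu_n(x)&=\frac1{(2\pi)^nn!}\,
\frac{\prod_{k=1}^n\prod_{j=1}^N\Gamma(a_j-\ii x_k)\Gamma(b_j+\ii x_k)}
{\prod_{j<k}|\Gamma(\ii x_j-\ii x_k)|^2},\\
\tilde\mu_n(x)&=\frac1{(2\pi)^nn!}\,
\frac{\prod_{k=1}^n\prod_{j=1}^N\Gamma(a_j\pm\ii x_k)\Gamma(b_j\pm\ii x_k)}
{\prod_k|\Gamma(2\ii x_k)|^2\prod_{j<k}|\Gamma(\ii x_j\pm\ii x_k)|^2}.
\end{align*}
By Stirling's formula and $|\Gamma(\ii t)|^{-2}=\pi^{-1}t\sinh\pi t$,
\begin{equation}\label{decay}
|\mu_N(x)|,\ |\mu_{N-1}(x)|,\ |\tilde\mu_{N-1}(x)|
\ \le\ C\prod_k(1+|x_k|)^C{\rm e}^{-\pi|x_k|},
\end{equation}
locally uniformly in $a,b$. Put
\[
\Sigma=\sum_{k=1}^N(a_k+b_k),\qquad
G=\prod_{j,k=1}^N\Gamma(a_j+b_k),\qquad
\tilde G=G\prod_{j<k}\Gamma(a_j+a_k)\Gamma(b_j+b_k).
\]
Gustafson's integrals \cite[Theorems 5.1 and 9.3]{Gus} state that
\begin{equation}\label{gus}
\int_{\R^{N-1}}\mu_{N-1}(x)\,\dd x=\frac{G}{\Gamma(\Sigma)},\qquad
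\int_{\R_+^{N-1}}\tilde\mu_{N-1}(x)\,\dd x=\frac{\tilde G}{\Gamma(\Sigma)} .
\end{equation}
In the first one, replace $N$ by $N+1$, take $a_{N+1}=b_{N+1}=L>0$, and divide by
$\Gamma(L)^{2N}$. As $L\to\infty$, the factors $|\Gamma(L+\ii x_k)/\Gamma(L)|^2$
are at most $1$ and tend to $1$, while $\Gamma(L+c)\sim L^c\,\Gamma(L)$. Dominated
convergence gives
\begin{equation}\label{gus2}
\int_{\R^N}\mu_N(x)\,\dd x=2^{-\Sigma}G .
\end{equation}

We shall also use a classical criterion. \emph{If a positive measure $\rho$ on
$\R^n$ satisfies $\int{\rm e}^{\varepsilon|t|}\dd\rho<\infty$ for some
$\varepsilon>0$, then polynomials are dense in $L^2(\rho)$.} Indeed, if $g$ is
orthogonal to all polynomials, the Fourier transform of $g\,\dd\rho$ is analytic
near $\R^n$ and has zero Taylor series at the origin. Hence $g=0$.

\section{Spin chains: monodromy matrices and eigenfunctions}\label{sec:chain}

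Fix spins $\bs_k>1/2$ and impurities $\xi_k\in\R$, $k=1,\dots,N$, and put
$s_k=\bs_k-\ii\xi_k$. The Hilbert space $\mathbb H_N$ consists of the holomorphic
functions on $\C_+^N$ which are square integrable for the measure
\[
\prod_{k=1}^N m_{2\bs_k}(z_k)\,\dd^2z_k,\qquad
m_c(z)=\frac{c-1}{\pi}(2\Im z)^{c-2}.
\]
Scalar products are antilinear in the first argument. The reproducing kernel is
\[
K_w(z)=\prod_{k=1}^ND_{2\bs_k}(z_k,w_k),\qquad (K_w,F)=F(w).
\]
We write $\bi=(\ii,\dots,\ii)$ and $K=K_{\bi}$.

\subsection{Commuting operators}

For arbitrary $a,b\in\C^N$ consider the Lax operators
\[
L_k(v)=\begin{pmatrix}
v+a_k+z_k\partial_k&-\partial_k\\
z_k^2\partial_k+(a_k+b_k)z_k&v-b_k-z_k\partial_k
\end{pmatrix},
\]
acting on holomorphic functions on $\C_+^N$. Let
$L_k'(v)=-\sigma_2L_k(-v)^t\sigma_2$, where $\sigma_2$ is the Pauli matrix. This is
$L_k(v)$ with $a_k$ and $b_k$ exchanged. The monodromy matrices are
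\begin{equation}\label{mono}
T(v)=L_1\cdots L_N,\qquad
\mathbb T(v)=L_1\cdots L_NL_N'\cdots L_1'=(-1)^NT(v)\,\sigma_2T(-v)^t\sigma_2 .
\end{equation}
The physical chain has $(a,b)=(s,\bar s)$. For these values, $\ii^NT(-\ii u)$ and
$\mathbb T(\ii u)$ are the closed and open monodromy matrices of \cite{DKM}.

Let $(A,B)$ be the first row of $T$, and let $\BB=\mathbb T_{12}$, so that
\begin{equation}\label{BB}
\BB(v)=(-1)^N\big(B(v)A(-v)-A(v)B(-v)\big).
\end{equation}
The Yang--Baxter and reflection equations \cite{FST,Skl88} give the standard
relations
\begin{gather*}
[A(u),A(v)]=[B(u),B(v)]=[\BB(u),\BB(v)]=0,\\
(u-v)[A(u),B(v)]=A(v)B(u)-A(u)B(v).
\end{gather*}
At $u=-v$ the last relation shows that $[A(-v),B(v)]$ is even in $v$, and that
$\BB(v)=(-1)^N(2v-1)[A(-v),B(v)]$. In each of the three cases we can therefore
define a polynomial $X(v)$ and commuting differential operators $H_1,\dots,H_N$ by
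\begin{equation}\label{X}
\begin{aligned}
&\text{case }A:&X(v)&=A(v)=v^N+\textstyle\sum_{k=1}^N\ii^kH_kv^{N-k},\\
&\text{case }B:&X(v)&=\ii B(v)=\textstyle\sum_{k=1}^N\ii^{k-1}H_kv^{N-k},\\
&\text{case }\BB:&X(v)&=\ii\BB(v)/(2v-1)=\textstyle\sum_{k=1}^NH_kv^{2N-2k}.
\end{aligned}
\end{equation}
We write $X(v|a,b)$ when the parameters matter. The first row of $L_1$ does not
contain $b_1$. Hence \emph{$A$, $B$, $\BB$ and $X$ do not depend on $b_1$.}

The spectral data are listed below; $e_k$ is the elementary symmetric polynomial.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c|c}
&\lambda&\dd\mu(\lambda)&\chi_\lambda(v)&h_k(\lambda)&Z\\ \hline
A&x\in\R^N&\mu_N\,\dd x&\prod_j(v+\ii x_j)&e_k(x)&G\\
B&(p,x)\in\R_+\times\R^{N-1}&\mu_{N-1}\,\dd p\,\dd x&p\prod_j(v+\ii x_j)
&p\,e_{k-1}(x)&G\\
\BB&(p,x)\in\R_+\times\R_+^{N-1}&\tilde\mu_{N-1}\,\dd p\,\dd x
&p\prod_j(v^2+x_j^2)&p\,e_{k-1}(x_1^2,x_2^2,\dots)&\tilde G
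\end{array}
\]
Replacing each $H_k$ by $h_k(\lambda)$ in \eqref{X} turns $X(v)$ into
$\chi_\lambda(v)$. The polynomials $h_1,\dots,h_N$ are real and algebraically
independent.

\subsection{Layer operators}

For $\Re\alpha,\Re\beta>0$ define the average
\[
[R_k(\alpha,\beta)F](z)=\frac{\Gamma(\alpha+\beta)}{\Gamma(\alpha)\Gamma(\beta)}
\int_0^1t^{\alpha-1}(1-t)^{\beta-1}
F\big(\dots,tz_k+(1-t)z_{k+1},z_{k+1},\dots\big)\,\dd t ,
\]
in which only the $k$th argument is changed. It preserves holomorphic functions on
$\C_+^N$, and
\begin{equation}\label{feyn}
[R_k(\alpha,\beta)F](\bi)=F(\bi),\qquad
R_k(\alpha,\beta)D_{\alpha+\beta}(z_k,w)=D_\alpha(z_k,w)D_\beta(z_{k+1},w).
\end{equation}
The second identity is Feynman's formula. The next lemma is
\cite[Proposition 2]{Der}, whose proof we include.

\begin{Lemma}\label{lem:R}
Suppose that $\Re(a_k+b_k)>0$ and $\Re(b_{k+1}-b_k)>0$. Let
$R=R_k(a_k+b_k,b_{k+1}-b_k)$, and let $b^*$ be $b$ with $b_k$ and $b_{k+1}$
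exchanged. Then, in all three cases,
\[
X(v|a,b)\,R=R\,X(v|a,b^*).
\]
\end{Lemma}

\begin{proof}
By \eqref{mono} it suffices to prove this with $X$ replaced by $L_kL_{k+1}$, and
we may take $k=1$. Put $\zeta=z_1-z_2$, $\vartheta=\zeta\partial_1$,
$P=\partial_1+\partial_2$, and
\[
J_\beta=\zeta(\vartheta+a_1+\beta),\qquad I_\beta=(\vartheta+a_1+\beta)\partial_1 .
\]
If $F$ does not depend on $z_1$, then $R$ multiplies $\zeta^mF$ by
$(a_1+b_1)_m/(a_1+b_2)_m$. Therefore $R$ commutes with $z_2$, $\vartheta$ and $P$,
and
\[
J_{b_1}R=RJ_{b_2},\qquad I_{b_2}R=RI_{b_1}.
\]
These relations extend to all holomorphic functions by Taylor expansion in $\zeta$
and analytic continuation. With
$g=\left(\begin{smallmatrix}1&0\\z_2&1\end{smallmatrix}\right)$ we have
\begin{align*}
g^{-1}L_1L_2\,g
&=\begin{pmatrix}v+a_1+\vartheta&-\partial_1\\J_{b_1}&v-b_1-\vartheta\end{pmatrix}
\begin{pmatrix}v+a_2-1&\partial_1-P\\0&v-b_2\end{pmatrix}\\
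&=\begin{pmatrix}(v+a_2-1)(v+a_1+\vartheta)&I_{b_2}-(v+a_1+\vartheta)P\\
(v+a_2-1)J_{b_1}&E-J_{b_1}P\end{pmatrix},
\end{align*}
where $E=\vartheta(\vartheta+a_1+b_1+b_2-v-1)+(v-b_1)(v-b_2)$ is symmetric in
$b_1,b_2$. Moving $R$ through any entry, from right to left, exchanges $b_1$ and
$b_2$.
\end{proof}

Suppose that $a_1,\dots,a_{N-1}$ and $b_2,\dots,b_N$ have positive real parts. For
imaginary $y$ define the layer operator
\[
Q(y|a,b)=R_1(a_1+y,b_2-y)\,R_2(a_2+y,b_3-y)\cdots R_{N-1}(a_{N-1}+y,b_N-y).
\]
Since $X$ does not depend on $b_1$, we may set $b_1=y$ and apply
Lemma~\ref{lem:R} for $k=1,\dots,N-1$ in turn. This gives
\begin{equation}\label{sweep}
X(v|a,b)\,Q(y|a,b)=Q(y|a,b)\,X\big(v|a,(b_2,\dots,b_N,y)\big).
\end{equation}

\subsection{Eigenfunctions}

Let all $a_k,b_k$ have positive real parts. Write $a'=(a_1,\dots,a_{N-1})$ and
$\hat b=(b_2,\dots,b_N,a_N)$. Let $b'$, $\hat b'$ and $x'$ denote $b$, $\hat b$ and
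$x$ with the first component removed. For $N=1$ put
$\phi_x=D_{a_1-\ii x_1}(z_1,0)$ and
$\psi_p=\tilde\psi_p={\rm e}^{\ii pz_1}$. For $N>1$ put
\begin{equation}\label{rec}
\begin{aligned}
\phi_x(a,b)&=Q(-\ii x_1|a,b)\,\big[\phi_{x'}(a',b')\,D_{a_N-\ii x_1}(z_N,0)\big],\\
\psi_{p,x}(a,b)&=Q(-\ii x_1|a,b)\,\psi_{p,x'}(a',b'),\\
\tilde\psi_{p,x}(a,b)&=Q(-\ii x_1|a,b)\,Q(\ii x_1|a,\hat b)\,
\tilde\psi_{p,x'}(a',\hat b').
\end{aligned}
\end{equation}
The functions with primed parameters depend on $z_1,\dots,z_{N-1}$ only. All three
functions are holomorphic in $z$ and jointly continuous in $(\lambda,z)$. By
\eqref{feyn},
\begin{equation}\label{value}
\phi_x(\bi)=1,\qquad\psi_{p,x}(\bi)=\tilde\psi_{p,x}(\bi)={\rm e}^{-p}.
\end{equation}

\begin{Lemma}\label{lem:eig}
In the cases $A$, $B$ and $\BB$, respectively, the functions $\phi_x$,
$\psi_{p,x}$ and $\tilde\psi_{p,x}$ are eigenfunctions of $X(v)$ with eigenvalue
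$\chi_\lambda(v)$.
\end{Lemma}

\begin{proof}
For $N=1$ the operator $X(v)$ is $v+a_1+z_1\partial_1$ in case $A$ and
$-\ii\partial_1$ otherwise, so the claim holds. Let $N>1$ and $y=-\ii x_1$. After
applying \eqref{sweep}, the first $N-1$ sites have parameters $(a',b')$ and the
last has $(a_N,y)$. The first column of $L_N$ then acts on $D_{a_N+y}(z_N,0)$ as
multiplication by $(v-y,0)^t$. Its second column acts on functions independent of
$z_N$ as $(0,v-y)^t$. In cases $A$ and $B$, the operator $X$ thus reduces to $v-y$
times the operator of the shorter chain.

In case $\BB$, the matrices $L_N$ and $L_N'$ differ by a scalar and so commute. We
may therefore change the parameters of the last site from $(a_N,y)$ to $(y,a_N)$
without changing $\mathbb T$. Now apply \eqref{sweep} again, with $-y$ in place of
$y$. The first $N-1$ sites acquire parameters $(a',\hat b')$ and the last acquires
$(y,-y)$. On functions independent of $z_N$, the product $L_NL_N'$ is then the
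scalar $v^2-y^2$. In each case the claim follows from the one for $N-1$.
\end{proof}

Now take $(a,b)=(s,\bar s)$, so that $\Sigma=2\sum_k\bs_k$ and $\dd\mu$ is a
positive measure. Put
\[
\varkappa^{-1}=\prod_k\Gamma(2\bs_k)^{1/2}\prod_{j<k}\Gamma(s_j+\bar s_k)
\]
in cases $A$ and $B$. In case $\BB$, multiply the right-hand side by
$\prod_{j<k}\Gamma(s_j+s_k)$. Then $|\varkappa|^{-2}=Z$ in every case. The SoV
kernels are, respectively,
\[
\Theta_\lambda=\varkappa\,\phi_x,\qquad
\Theta_\lambda=\varkappa\,p^{(\Sigma-1)/2}\psi_{p,x},\qquad
\Theta_\lambda=\varkappa\,p^{(\Sigma-1)/2}\tilde\psi_{p,x}.
\]
These are the functions $\Phi^N_x$, $\Psi^N_{p,x}$ and $\Upsilon^N_{p,x}$ of
\cite{DKM}; see Appendix~\ref{app}. Let $\mathbb H_{\rm sov}$ be the space of
functions in $L^2(\dd\mu)$ which are symmetric in $x$.

\begin{Theorem}\label{thm}
Let $N\ge1$, $\bs_k>1/2$ and $\xi_k\in\R$. In each of the cases $A$, $B$ and $\BB$,
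the kernel $\Theta_\lambda$ is symmetric in $x$, and the formula
\begin{equation}\label{U}
[U\varphi](z)=\int\varphi(\lambda)\,\Theta_\lambda(z)\,\dd\mu(\lambda)
\end{equation}
defines a unitary operator from $\mathbb H_{\rm sov}$ onto $\mathbb H_N$. The
integral converges absolutely for all $\varphi\in\mathbb H_{\rm sov}$ and
$z\in\C_+^N$. Moreover,
\begin{equation}\label{compl}
\int\Theta_\lambda(z)\,\overline{\Theta_\lambda(w)}\,\dd\mu(\lambda)
=\prod_{k=1}^ND_{2\bs_k}(z_k,w_k).
\end{equation}
\end{Theorem}

This contains both the isometry theorems of \cite[Section 3]{DKM} and the
completeness result of \cite[Section 4]{DKM}.

\section{Completeness}\label{sec:compl}

We first compute the moments of the $H_k$. For this we fix $a$ and let $b$ vary,
all real parts being positive. Let $\delta_j$ be the $j$th unit vector, and set
\[
W_b(z)=\prod_{k=1}^ND_{a_k+b_k}(z_k,\ii),\qquad\Omega_b=Z(a,b)\,W_b .
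\]

\begin{Lemma}\label{lem:shift}
In all three cases, $X(b_1)\,\Omega_b=\Omega_{b+\delta_1}$.
\end{Lemma}

\begin{proof}
Differentiating, we find $T(v)W_b=W_b\,M_1(v)\cdots M_N(v)$, where
\[
M_k(v)=v-b_k+\frac{a_k+b_k}{z_k+\ii}\begin{pmatrix}1\\z_k\end{pmatrix}(\ii,\,1).
\]
These matrices satisfy
\begin{gather*}
(1,0)M_1(b_1)=\frac{a_1+b_1}{z_1+\ii}\,(\ii,1),\qquad
(\ii,1)M_k(v)=(v+a_k)(\ii,1),\\
M_k(v)\begin{pmatrix}1\\-\ii\end{pmatrix}
=(v-b_k)\begin{pmatrix}1\\-\ii\end{pmatrix}.
\end{gather*}
With $c=\prod_k(a_k+b_1)$, it follows that
\begin{equation}\label{two}
A(b_1)W_b=\ii B(b_1)W_b=c\,W_{b+\delta_1},\qquad
\big(A(v)-\ii B(v)\big)W_b=\prod_k(v-b_k)\,W_b .
\end{equation}
Since $c=G(a,b+\delta_1)/G(a,b)$, this settles cases $A$ and $B$.

In case $\BB$, use \eqref{BB} and the first identity in \eqref{two}. Then use the
second identity at $b+\delta_1$, recalling that $A$ and $B$ do not depend on $b_1$:
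\[
\BB(-b_1)W_b=(-1)^N\ii c\,\big(A(-b_1)-\ii B(-b_1)\big)W_{b+\delta_1}
=\ii c\,(2b_1+1)\prod_{k>1}(b_1+b_k)\,W_{b+\delta_1}.
\]
As $X$ is even, $X(b_1)W_b=c\prod_{k>1}(b_1+b_k)\,W_{b+\delta_1}$. The coefficient
is $\tilde G(a,b+\delta_1)/\tilde G(a,b)$.
\end{proof}

Put $\dd\nu_b=\dd\mu$ in case $A$, and
$\dd\nu_b=p^{\Sigma-1}{\rm e}^{-2p}\,\dd\mu$ in cases $B$ and $\BB$.

\begin{Lemma}\label{lem:mom}
For every polynomial $f$ in $N$ variables,
\[
[f(H)\,\Omega_b](\bi)=\int f(h(\lambda))\,\dd\nu_b(\lambda).
\]
\end{Lemma}

\begin{proof}
Denote the left side by $\ell_b(f)$ and the right side by $\ell_b'(f)$. Both are
holomorphic in $b$; for $\ell'$ this follows from \eqref{decay}. By \eqref{gus} and
\eqref{gus2},
\begin{equation}\label{mass}
\ell_b(1)=2^{-\Sigma}Z=\ell_b'(1).
\end{equation}

Next, $\ell_b(f)$ is symmetric in $b$. To see this, suppose that
$\Re b_{k+1}>\Re b_k$, and take $R$ and $b^*$ as in Lemma~\ref{lem:R}. By
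\eqref{feyn} and the symmetry of $Z$, we have $\Omega_b=R\,\Omega_{b^*}$. Move $R$
to the left through $f(H)$ and evaluate at $\bi$. This gives
$\ell_b(f)=\ell_{b^*}(f)$, which then holds for all $b$ by analyticity.

Let $q_v$ be the affine polynomial in $N$ variables given by \eqref{X}, so that
$q_v(H)=X(v)$ and $q_v(h(\lambda))=\chi_\lambda(v)$. We claim that, for
$j=1,\dots,N$,
\begin{equation}\label{contig}
\ell_b(q_{b_j}f)=\ell_{b+\delta_j}(f),\qquad
\ell'_b(q_{b_j}f)=\ell'_{b+\delta_j}(f).
\end{equation}
For $j=1$ the first identity is Lemma~\ref{lem:shift}, because the $H_k$ do not
depend on $b_1$. For other $j$ it follows by symmetry. The second identity holds
because $\Gamma(t+1)=t\,\Gamma(t)$ gives
$\chi_\lambda(b_j)\,\dd\nu_b=\dd\nu_{b+\delta_j}$.

Finally, suppose that the $b_j$ are distinct. Their squares are then distinct too,
since $\Re b_j>0$. By Vandermonde's determinant, $1,q_{b_1},\dots,q_{b_N}$ span
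the affine polynomials. Every polynomial of degree $d+1$ is therefore a constant
plus $\sum_jq_{b_j}f_j$ with $\deg f_j\le d$. So if $\ell=\ell'$ in degrees at most
$d$ for all $b$, then \eqref{mass} and \eqref{contig} give $\ell_b=\ell_b'$ in
degree $d+1$ for distinct $b_j$, and by continuity for all $b$. The lemma follows
by induction on $d$.
\end{proof}

From now on $(a,b)=(s,\bar s)$, so that $W_b=K$. Let $V_d$ be the span of the
functions
\[
K_{(m)}=K\prod_k(z_k+\ii)^{-m_k},\qquad m_k\ge0,\quad m_1+\dots+m_N\le d,
\]
and let $V=\bigcup_dV_d$. Differentiating the reproducing kernel shows that
$(K_{(m)},F)$ is a nonzero constant times $\partial^mF(\bi)$. Hence $V$ is dense in
$\mathbb H_N$. It is the space of finite vectors of the discrete series, and on it
the spin generators $-\partial_k$, $z_k\partial_k+\bs_k$ and
$z_k^2\partial_k+2\bs_kz_k$ are skew-symmetric.

\begin{Lemma}\label{lem:V}
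Each $H_k$ maps $V_d$ into $V_{d+1}$ and is symmetric on $V$.
\end{Lemma}

\begin{proof}
Let $g=\left(\begin{smallmatrix}1&0\\-\ii&1\end{smallmatrix}\right)$. The matrix
$g^{-1}L_kg$ is $L_k$ with $z_k$ replaced by $z_k+\ii$. Its entries preserve $V$,
since the lower left entry annihilates $(z_k+\ii)^{-2\bs_k}$. Its $(r,r')$ entry
changes $m_1+\dots+m_N$ by exactly $r'-r$. The same is true of $g^{-1}L_k'g$, and
the property is preserved under matrix multiplication. Therefore every entry of
$T$ and of $\mathbb T$ maps $V_d$ into $V_{d+1}$.

For imaginary $v$, the entries of $L_k(v)$ are skew-symmetric. Entries at different
sites commute, so $\ii^NA(v)$ and $\ii^NB(v)$ are symmetric. So is
$\ii\BB(v)/(2v-1)=\ii\,[\ii^NA(-v),\ii^NB(v)]$. Comparing coefficients in
\eqref{X} shows that the $H_k$ are symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Put $\theta(\lambda)=\Theta_\lambda(\bi)$ and $\nu=\nu_{\bar s}$. By
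\eqref{value}, $\theta$ has no zeros and $\dd\nu=Z|\theta|^2\dd\mu$. For a
polynomial $f$, let $\bar f$ be the polynomial with conjugate coefficients.

\emph{Isometry.} By Lemmas~\ref{lem:V} and~\ref{lem:mom},
\[
\|f(H)K\|^2=\big(K,(\bar ff)(H)K\big)=\big[(\bar ff)(H)K\big](\bi)
=\int|f(h)|^2\,|\theta|^2\,\dd\mu .
\]
Thus $U_0\colon f(h)\,\bar\theta\mapsto f(H)K$ is an isometry from a subspace of
$\mathbb H_{\rm sov}$ into $\mathbb H_N$.

\emph{The range is dense.} The $h_k$ are algebraically independent, and $\mu$ has
positive density almost everywhere. By the isometry, $f\mapsto f(H)K$ is therefore
injective. By Lemma~\ref{lem:V}, it maps the polynomials of degree at most $d$ into
$V_d$. Both spaces have dimension $\binom{N+d}{d}$, so the range of $U_0$ is all
of $V$.

\emph{The domain is dense.} We must show that the functions $f(h)$ are dense among
the symmetric functions in $L^2(\nu)$. By \eqref{decay}, the criterion of
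Section~\ref{sec:prel} applies to the measure in $x$. Averaging over permutations
shows that symmetric polynomials in $x$ are dense among symmetric functions of $x$.
In case $\BB$ we extend functions evenly and also average over signs, obtaining
symmetric polynomials in the $x_j^2$. This finishes case $A$. In the other two
cases $\nu$ is a product measure. For each such polynomial $u(x)$ there is an $n$
such that the functions $f(h)$ include $p^n\C[p]\,u(x)$. The space $p^n\C[p]$ is
dense in $L^2(\R_+,p^{\Sigma-1}{\rm e}^{-2p}\dd p)$, by the criterion applied to
$p^{2n+\Sigma-1}{\rm e}^{-2p}\dd p$. This proves density. Hence $U_0$ extends to a
unitary operator from $\mathbb H_{\rm sov}$ onto $\mathbb H_N$.

\emph{The kernel of $U_0$.} Fix a multi-index $m$. Since the range of $U_0$
contains $V$, there is a polynomial $f_m$ with
$\partial^mF(\bi)=(f_m(H)K,F)$ for all $F\in\mathbb H_N$. For $F\in V$,
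Lemma~\ref{lem:V} turns this into
\begin{equation}\label{jet}
\partial^mF(\bi)=[\bar f_m(H)F](\bi).
\end{equation}
Both sides involve only finitely many derivatives of $F$ at $\bi$. Any finite set
of such derivatives can be matched by an element of $V$, because $K(\bi)\ne0$ and
the $(z_k+\ii)^{-1}$ are local coordinates. So \eqref{jet} holds for every
holomorphic $F$. Taking $F=\Theta_\lambda$ and using Lemma~\ref{lem:eig}, we obtain
\[
\partial^m\Theta_\lambda(\bi)=\bar f_m(h(\lambda))\,\theta(\lambda).
\]
In particular, $\Theta_\lambda$ is symmetric in $x$. If
$\varphi\in\mathbb H_{\rm sov}$ has compact support, we may differentiate
\eqref{U} under the integral sign, and
\[
\partial^m[U\varphi](\bi)=\big(f_m(h)\bar\theta,\varphi\big)
=\big(f_m(H)K,U_0\varphi\big)=\partial^m[U_0\varphi](\bi).
\]
The holomorphic functions $U\varphi$ and $U_0\varphi$ have the same Taylor series,
so they are equal.

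Finally, for fixed $z$ this equality reads
$\int\varphi\,\Theta_\lambda(z)\,\dd\mu=(U_0^{-1}K_z,\varphi)$ for all compactly
supported $\varphi\in\mathbb H_{\rm sov}$. Therefore the function
$\lambda\mapsto\overline{\Theta_\lambda(z)}$ equals $U_0^{-1}K_z$ and lies in
$\mathbb H_{\rm sov}$. It follows that \eqref{U} converges absolutely and equals
$[U_0\varphi](z)$ for every $\varphi\in\mathbb H_{\rm sov}$. Formula \eqref{compl}
is the identity $(U_0^{-1}K_z,U_0^{-1}K_w)=K_w(z)$.
\end{proof}

\section{Summary}

The unitarity of the three SoV transforms has been reduced to one identity between
moments, Lemma~\ref{lem:mom}, and a dimension count. The identity holds because
both sides respond in the same way to a unit shift of a parameter $b_j$. The
eigenfunctions enter only at the last step, through their eigenvalues and their
values at one point. Besides textbook facts about the monodromy matrices and the
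discrete series, the only results quoted are the two total masses \eqref{gus}.

The argument depends on the finite-dimensional filtration $V_d$, and so on the
representations having a lowest weight. It does not apply as it stands to the Toda
chain or to $\mathrm{SL}(2,\C)$ chains, for which the methods of
\cite{Koz,DKM,Man} are available.

\appendix
\section{Layer operators as integrals over the half-plane}\label{app}

In \cite[Section 3]{DKM} the kernels are written as iterated, absolutely convergent
integrals over $\C_+$. Each integration has the form of the left-hand side of
\begin{equation}\label{half}
\int_{\C_+}D_\alpha(z_1,w)D_\beta(z_2,w)F(w)\,m_c(w)\,\dd^2w
=R_1(\alpha,\beta)F(z_1),\qquad c=\alpha+\beta,
\end{equation}
with $F$ holomorphic, $\Re\alpha,\Re\beta>0$ and $\Re c>1$. We check that
\eqref{half} holds whenever its left side converges absolutely. For $z$ in a
compact subset of $\C_+$, the modulus $|D_\gamma(z,w)|$ is comparable to
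$|w+\ii|^{-\Re\gamma}$, uniformly in $w$. By \eqref{feyn} and Fubini's theorem, it
is thus enough to show that $\int D_c(z,w)F(w)m_c(w)\,\dd^2w=F(z)$. An affine change
of variable reduces this to $z=\ii$. With $\zeta=(w-\ii)/(w+\ii)$ the integral
becomes
\[
\frac{c-1}{\pi}\int_{|\zeta|<1}(1-|\zeta|^2)^{c-2}(1-\zeta)^{-c}F(w(\zeta))\,
\dd^2\zeta ,
\]
which equals $F(\ii)$ by the mean value property.

The layer used in \cite{DKM} for $B$ integrates a function of
$w_1,\dots,w_{N-1}$ against
\[
\prod_{k=1}^{N-1}D_{a_k-\ii x}(z_k,w_k)\,D_{b_{k+1}+\ii x}(z_{k+1},w_k)\,
m_{a_k+b_{k+1}}(w_k).
\]
By \eqref{half} it is $Q(-\ii x|a,b)$. The layer for $A$ has the extra factor
$D_{a_N-\ii x}(z_N,\sigma)$, taken at $\sigma=0$.

The layer for $\BB$ is a product of two layers of the latter kind, with parameters
$(a,b,x)$ and $(a',b',-x)$. Their common point $\sigma$ is the last argument of the
function being integrated, and it is integrated with weight $m_{a_{N-1}+a_N}$. The
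first layer gives $Q(-\ii x|a,b)$. The second gives the factors
$R_k(a_k+\ii x,b_{k+2}-\ii x)$ for $k\le N-2$, and the integral over $\sigma$ gives
$R_{N-1}(a_{N-1}+\ii x,a_N-\ii x)$. Together these factors form
$Q(\ii x|a,\hat b)$. Lastly, the parameter maps $t$ and $\varrho$ of \cite{DKM}
correspond to $(a,b)\mapsto(a',b')$, and the map $\omega$ corresponds to
$(a,b)\mapsto(a',\hat b')$. This yields the three recursions \eqref{rec}.

\end{document}
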